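\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A single Dirichlet profile]{Determining a semi-linear elliptic equation from a single Dirichlet profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $-\Delta_g u+V(x,u)=0$ on an arbitrary compact Riemannian manifold of dimension at least three, with $V$ complex-valued and analytic in $u$. We show that $V$ is determined by the responses to the small multiples $tf$ of one fixed smooth Dirichlet datum $f$, provided that near one boundary point $V$ is a real polynomial in $u$ of degree at least three with positive leading coefficient. The Neumann data are measured on any open set or, under one more boundary condition on $V$, at a single point. The profile $f$ depends on $V$ only through a priori bounds, and for monotone $V$ no bounds are needed. The proof continues the data analytically to large $t$, where the parts of $f$ saturate one after another and act as point sources.
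\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge3$ with non-empty smooth boundary, and $0<\alpha<1$. The unknown is a function $V:M\times\C\to\C$ satisfying the hypotheses of Feizmohammadi and Oksanen \cite{FO}:
\begin{itemize}
\item[(i)] each $V(\cdot,z)$ belongs to $C^\alpha(M)$;
\item[(ii)] $V(\cdot,0)=0$;
\item[(iii)] $z\mapsto V(\cdot,z)\in C^\alpha(M)$ is entire, so that $V=\sum_{k\ge1}V_k(x)z^k/k!$;
\item[(iv)] the Dirichlet problem for $-\Delta_g+V_1$ is uniquely solvable.
\end{itemize}
For small $f\in C^{2,\alpha}(\p M)$ the problem
\begin{equation}\label{pde}
-\Delta_gu+V(x,u)=0\ \text{ in }M,\qquad u=f\ \text{ on }\p M
\end{equation}
has a unique small solution, and the Dirichlet-to-Neumann map is $\Lambda_V(f)=\p_\nu u|_{\p M}$.

The main theorem of \cite{FO} says that $\Lambda_V$ determines $V$ on a class of conformally transversally anisotropic manifolds, if $V_1$ is smooth and $V_1,V_2$ are known. The recent solution of the anisotropic Calder\'on problem \cite{OAI,CFKU} removes these restrictions: one applies \cite[Corollary 1.6]{CFKU} to the linearization at each small solution. Both arguments use an infinite-dimensional space of Dirichlet data. We ask whether one dimension is enough.

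\begin{question}\label{q}
Is there a fixed $f\in C^\infty(\p M)$ such that $t\mapsto\Lambda_V(tf)$, for small $t$, determines $V$?
\end{question}

Nothing less can suffice. Let $u\ne0$ be a small solution of \eqref{pde}, and let $\tilde u=u+\phi$, where $0\ne\phi\in C_0^\infty(M^{\rm int})$ is small and supported where $u\neq0$. Then $\tilde u$ solves the equation with
$$\tilde V=V+\beta z,\qquad \beta=(\Delta_g\tilde u-V(\cdot,\tilde u))/\tilde u,$$
where $\beta$ is taken to be zero outside $\supp\phi$. Thus $\tilde V\ne V$ and $\Lambda_{\tilde V}(f)=\Lambda_V(f)$. If $V$ is linear in $z$, the same holds for all $tf$ at once. A positive answer to Question~\ref{q} therefore needs a hypothesis that excludes linear equations.

\subsection{Main results}
Our hypothesis concerns an arbitrarily small neighborhood of one boundary point.

\begin{definition}\label{def}
We call $V$ absorbing on an open set $U\subset M$ if there is $m\ge3$ such that, on $U$, the functions $V_1,\dots,V_m$ are real and of class $C^{1,\alpha}$, $V_m>0$, and $V_k=0$ for $k>m$. We call $m$ the degree and $V_{m-1}$ the subleading coefficient.

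For $p\in\p M$ and $N\in\mathbb N$, let $\mathcal V_N(p)$ be the set of $V$ satisfying (i)--(iv) such that
\begin{itemize}
\item[(a)] $\|V(\cdot,z)\|_{C^\alpha(M)}\le N$ for $|z|\le4$, and $\|(-\Delta_g+V_1)^{-1}\|_{L^2\to L^2}\le N$;
\item[(b)] $V$ is absorbing on the ball $B(p,1/N)$, and there $m\le N$, $V_m\ge1/N$ and $\|V_k\|_{C^{1,\alpha}}\le N$.
\end{itemize}
\end{definition}

Every $V$ that satisfies (i)--(iv) and is absorbing near $p$ lies in some $\mathcal V_N(p)$. Away from $p$ it may be complex and non-polynomial, and no sign or growth condition is imposed.

For an open set $\Gamma\subset\p M$, let $\mathcal F(\Gamma)$ be the closure in $C^\infty(\p M)$ of the non-negative functions in $C_0^\infty(\Gamma)$. It is a complete metric space, so its residual subsets are dense.

\begin{theorem}\label{t1}
Let $p\in\p M$, $N\in\mathbb N$, and let $\Sigma\subset\p M$ be open and non-empty. Let $\Gamma=B(p,r_0)\cap\p M$ with $r_0>0$ sufficiently small. Then every $f$ in a residual subset of $\mathcal F(\Gamma)$ has the following property. If $V,\tilde V\in\mathcal V_N(p)$ and
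\begin{equation}\label{data}
\Lambda_V(tf)=\Lambda_{\tilde V}(tf)\quad\text{on $\Sigma$, for all sufficiently small $t>0$},
\end{equation}
then $V=\tilde V$ on $M\times\C$.
\end{theorem}

The same $f$ serves for all pairs, and no coefficient of $V$ is assumed known anywhere. The output can also be reduced to one number.

\begin{theorem}\label{t2}
Let $x_0\in\p M\setminus\{p\}$. Theorem~\ref{t1} holds with $\Sigma=\{x_0\}$ for all pairs $V,\tilde V\in\mathcal V_N(p)$ whose subleading coefficients agree on $\Gamma$.
\end{theorem}

The extra condition is automatic for odd non-linearities and for $V=V_1(x)z+q(x)z^m$. In these cases the Taylor series of one scalar function of one variable determines $V$. For monotone non-linearities, neither a priori bounds nor smallness of $\Gamma$ are needed.

\begin{theorem}\label{t3}
Let $\Gamma\subset\p M$ be open and not closed. Consider all $V$ that satisfy (i)--(iii), are absorbing on some neighborhood of $\overline\Gamma$, and have $\p_zV(x,z)\ge0$ for $x\in M$ and $z\ge0$. Let $\Sigma\subset\p M\setminus\overline\Gamma$ be open and non-empty. For $f$ in a residual subset of $\mathcal F(\Gamma)$, \eqref{data} implies $V=\tilde V$ in this class. The same holds when $\Sigma$ is a single point of $\p M\setminus\overline\Gamma$, for pairs whose subleading coefficients agree on $\Gamma$.
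\end{theorem}

Compared with \cite[Theorem 1]{FO}, Theorem~\ref{t1} drops the geometric assumptions and the assumptions on $V_1$ and $V_2$, and it reduces the inputs to the least possible dimension. It adds the hypothesis at $p$. We have not been able to decide whether it is enough for $V$ to be non-linear, or whether the extra condition in Theorem~\ref{t2} is needed. The profile comes from Baire's theorem, and we prove no stability estimate.

\subsection{Previous literature}
Isakov and Sylvester \cite{IS} recovered monotone non-linearities in Euclidean domains by first order linearization. Multiple-fold linearization originates in the hyperbolic work \cite{KLU}, and was brought to elliptic equations in \cite{FO} and \cite{LLLS}. Quadratic terms on conformally transversally anisotropic manifolds were treated further in \cite{FLL}. The smooth anisotropic Calder\'on problem was solved in \cite{OAI}, and C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} extended the method to potentials. Their local theorem, quoted below as Theorem A, is the one deep result that we use.

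The closest work on reducing the data is that of Salo and Tzou \cite{ST}. They measure at one point, with a known linear part and with all small inputs supported in an open set. The paper \cite{FLLZ} on a biharmonic equation uses a non-linearity present on the input set to pass from a point measurement to a linear Dirichlet-to-Neumann map; Section~\ref{s52} contains a step of the same kind. Point measurements for non-linearities independent of $x$ are studied in \cite{KLWZ}, and identifiability from one random input in \cite{Ran}. By the example above, no single input separates all pairs. We know of no earlier uniqueness theorem for \eqref{pde}, with general $x$-dependent coefficients, in which the inputs lie in a fixed finite-dimensional space.

For evolution equations it is known that one input can encode infinitely many experiments, see for instance \cite{HLO}. Here the amplitude $t$ plays the role of time. Suppose that $f=\sum\epsilon_j\phi_j$ with $\epsilon_1\gg\epsilon_2\gg\cdots$. When $t$ is near $1/\epsilon_j$, the later terms are still negligible. The effect of the earlier ones has stopped changing, because of the bound of Keller and Osserman \cite{Ke,Os}. A saturated term with small support has a small effect, which reflects the removability of boundary point singularities \cite{GV}. We show that such a term acts as a point source, accurately enough to give linearizations of all orders.

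\subsection{Outline}
Section~\ref{s2} continues the small solutions to large non-negative data. Section~\ref{s3} studies saturation, and Section~\ref{s4} extracts the multiple-fold linearizations from one profile. Section~\ref{s5} solves the inverse problem at a saturated solution. The theorems are proved in Sections~\ref{s6} and~\ref{s7}.

\section{Preliminaries}\label{s2}
We regard $M$ as a domain in a closed Riemannian manifold with distance $|x-y|$, and balls $B(y,r)$ are taken in $M$. We write $\Delta=\Delta_g$ and $s=\dist(\cdot,\p M)$, so that $\p_s=-\p_\nu$ on $\p M$. Integrals are with respect to the Riemannian measures.

Until Section~\ref{s7} we take $V\in\mathcal V_N(p)$ and $\Gamma=B(p,r_0)\cap\p M$ with $r_0<1/(4N)$, and we put
$$\gamma=2/(m-1)\in(0,1].$$
Shrinking $\Sigma$ and $r_0$, we assume $\overline\Sigma\cap\overline\Gamma=\emptyset$, and we fix $x_0\in\Sigma$. \emph{All constants are uniform in $V$.} Let $X$ be the space of continuous functions on $\p M$ vanishing outside $\Gamma$, with the supremum norm, and let $X_+$ be its non-negative cone.

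\subsection{Linear estimates}
Let $G_Q$ denote the Dirichlet inverse of $-\Delta+Q$, as well as its kernel, and let $H\psi$ be the harmonic extension of $\psi$. We use the classical estimates (see \cite{HS,CZ})
\begin{equation}\label{green}
\begin{gathered}
c\,s(x)s(x')\le G_0(x,x')\le C\frac{s(x)s(x')}{|x-x'|^n},\qquad (G_0\circ G_0)(x,x')\le CG_0(x,x'),\\
G_0(s^{\beta-2})\le C_\beta s^\beta\quad(0<\beta<1).
\end{gathered}
\end{equation}
A family of potentials $Q\in L^\infty(M)$ will be called \emph{regular} if $\Re Q\ge-C$ and $\|G_Q\|_{L^2\to L^2}\le C$ uniformly. No uniform upper bound on $Q$ is required.

\begin{lemma}\label{lin}
The following estimates hold uniformly over a regular family.
\begin{itemize}
\item[(a)] $|G_Q(x,x')|\le CG_0(x,x')$. Hence the solution of $(-\Delta+Q)v=0$ with boundary values $\psi$ satisfies $|v|\le CH|\psi|$.
\item[(b)] Let $K\subset\p M$ be compact and $S=\{r<\dist(\cdot,K)<4r\}$. If $(-\Delta+Q)d=0$ and $d=0$ on $\p M\setminus K$, then
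$$|d(x)|\le C\,\frac{|S|}{r}\,\frac{s(x)}{\dist(x,K)^n}\,\sup_S|d|\qquad\text{when }\dist(x,K)\ge4r.$$
\end{itemize}
\end{lemma}

\begin{proof}
Choose $L>0$ with $\Re Q+L\ge0$, and let $A=G_{Q+L}$. Kato's inequality gives $|A|\le G_0$, and the resolvent identity gives
$$G_Q=\sum_{j=1}^{2k}L^{j-1}A^j+L^{2k}A^kG_QA^k.$$
For large $k$ the operator $G_0^k$ maps $L^2$ to $C^1$, so $\|A^k(x,\cdot)\|_{L^2}\le Cs(x)$. The kernel of the last term is then at most $Cs(x)s(x')$ in modulus, and (a) follows from \eqref{green}.

For (b), let $\chi=0$ where $\dist(\cdot,K)<2r$ and $\chi=1$ where $\dist(\cdot,K)>3r$, with $|\nabla^j\chi|\le Cr^{-j}$. Then $\chi d=-G_Q[\Delta,\chi]d$. Caccioppoli's inequality, which needs only $\Re Q\ge-C$, gives $\|[\Delta,\chi]d\|_{L^1}\le Cr^{-2}|S|\sup_S|d|$. Since $s\le4r$ on $S$, the claim follows from (a) and \eqref{green}.
\end{proof}

\subsection{A monotone model}
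Let $U=B(p,1/(2N))$, and let $\chi_0\ge0$ be a smooth cutoff supported in $B(p,1/N)$ and equal to one on $U$. Put $\hat V=\chi_0(V+Lz)$, with $L=L(N)$ so large that $\p_z\hat V\ge0$ for $z\ge0$. By the method of sub- and supersolutions, each $h\in X_+$ gives a unique non-negative solution $\hat u_h$ of $-\Delta\hat u+\hat V(x,\hat u)=0$ with boundary values $h$. It is increasing in $h$.

\begin{lemma}\label{model}
Let $h,\phi,\psi\in X_+$.
\begin{itemize}
\item[(a)] $0\le\hat u_{h+\phi}-\hat u_h\le\min\{H\phi,\ C\dist(\cdot,\supp\phi)^{-\gamma}\}$, with $C$ independent of $h$, $\phi$ and $r_0$.
\item[(b)] As $T\to\infty$, the functions $\hat u_{Th+\psi}$ converge locally uniformly on $M\setminus\overline\Gamma$, uniformly in $V$.
\end{itemize}
\end{lemma}

\begin{proof}
The difference $d$ in (a) is non-negative and subharmonic, vanishes on $\p M\setminus\supp\phi$, and satisfies $\Delta d\ge cd^m-C$ in $U$. If $\rho=\frac12\dist(x,\supp\phi)$ is small, then
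$$L\rho^\gamma(\rho^2-|\cdot-x|^2)^{-\gamma}$$
is a supersolution in $B(x,\rho)$ for a large fixed $L$, because $m\gamma=\gamma+2$. Thus $d(x)\le L\rho^{-\gamma}$. The maximum principle gives the rest of (a).

In particular $\hat u_h$ is uniformly bounded outside $U$. Let $0<\eta<1$. We claim that if $V'\in\mathcal V_N(p)$ is close enough to $V$ on $M\times\{|z|\le3\}$, then
$$\hat V'(x,(1+\eta)z)\ge(1+\eta)\hat V(x,z)-C\eta\qquad\text{for $z=\hat u_h(x)$ and all $h$}.$$
For $z$ in a bounded interval this is clear. Large values of $z$ occur only in $U$. There the two polynomials have the same degree and close coefficients, and $\hat V(x,(1+\eta)z)-(1+\eta)\hat V(x,z)\ge c\eta z^m$. This proves the claim.

Comparison now gives $\hat u'_h\le(1+\eta)\hat u_h+C\eta\,G_01$. So on compact subsets of $M\setminus\overline\Gamma$ the maps $V\mapsto\hat u_h$, $h\in X_+$, are uniformly equicontinuous. The class $\mathcal V_N(p)$ is totally bounded in the norm just used, so it suffices to prove (b) for each fixed $V$. This follows from monotonicity, (a) and local elliptic estimates.
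\end{proof}

\subsection{Direct problem}
Let $\B=\{\psi\in X:\|\psi\|<\delta\}$.

\begin{proposition}\label{direct}
Let $\epsilon>0$ be sufficiently small, and then let $r_0$ and $\delta$ be sufficiently small. There is a holomorphic map $X_++\B\ni f\mapsto u_f\in C(M)$ such that $u_f$ solves \eqref{pde} and $u_0=0$. Moreover, for $h\in X_+$ and $\psi\in\B$:
\begin{itemize}
\item[(a)] $|u_{h+\psi}-\hat u_h|\le\epsilon$ and $|u_h-\hat u_h|\le Cs^{\gamma/2}$;
\item[(b)] the potentials $\int_0^1\p_zV(x,(1-t)u_f+tu_{f'})\,dt$, with $f,f'\in X_++\B$, form a regular family;
\item[(c)] $|u_{h+\psi}|\le2\epsilon$ outside $B(p,\epsilon)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $C_0$. We first show that for small $\epsilon$ the bounded potentials with
\begin{equation}\label{Q}
\Re Q\ge-C_0,\qquad |Q-V_1|\le C_0\epsilon\ \text{ outside }B(p,\epsilon)
\end{equation}
form a regular family, with constants independent of $\epsilon$. Otherwise there are $\epsilon_l\to0$, corresponding $V^l$ and $Q_l$, and $v_l\in H_0^1$ with $\|v_l\|_{L^2}=1$ and $(-\Delta+Q_l)v_l\to0$ in $L^2$. The $v_l$ are bounded in $H^1_0$. Along a subsequence $v_l\to v$ in $L^2$ and $V_1^l\to V_1$ uniformly, and $(-\Delta+V_1)v=0$ in $M^{\rm int}$. Then $1=\|v\|_{L^2}\le N\|(V_1^l-V_1)v\|_{L^2}\to0$, which is absurd.

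By Lemmas~\ref{model}(a) and \ref{lin}(b), $\hat u_h\le C/s$ everywhere, and $\hat u_h=O(r_0^{n-1-\gamma})$ outside any fixed neighborhood of $p$. For small $r_0$ we therefore have $\hat u_h\le\epsilon$ outside $B(p,\epsilon)$. Also $\sup s^{3/2}\hat u_h\to0$, and hence $\|G_0\hat u_h\|_\infty\to0$, as $r_0\to0$, uniformly in $h$.

Let $\mathcal C$ be the convex hull of the functions $\hat u_h+e$ with $h\in X_+$, $e\in C(M)$ and $\|e\|_\infty\le\epsilon$. As the leading coefficient is positive, $\p_zV(x,u)$ satisfies \eqref{Q} for all $u\in\mathcal C$, with $C_0=C_0(N)$. In particular, \eqref{pde} has at most one solution in $\mathcal C$. Since $(m-2)\gamma=2-\gamma$, we also have
\begin{equation}\label{Vzz}
|\p_z^2V(x,u)|\le C\dist(x,\Gamma)^{\gamma-2}\le Cs^{\gamma-2},\qquad u\in\mathcal C.
\end{equation}

Let $q=\p_zV(x,\hat u_h)$, and let $v$ solve $(-\Delta+q)v=0$ with boundary values $\psi$. The function $\hat u_h+e$ solves \eqref{pde} with $f=h+\psi$ if
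$$e=v-G_q\big[V(x,\hat u_h)-\hat V(x,\hat u_h)\big]-G_q\big[V(x,\hat u_h+e)-V(x,\hat u_h)-qe\big].$$
The first two terms are at most $C\delta+C\|G_0\hat u_h\|_\infty$. By \eqref{green} and \eqref{Vzz}, the third has Lipschitz constant $C\epsilon$ on the ball $\|e\|_\infty\le\epsilon$. The contraction principle gives a solution in this ball, holomorphic in $\psi$. By uniqueness in $\mathcal C$, the sum $\hat u_h+e$ depends only on $h+\psi$. For $\psi=0$ the equation gives $|e|\le CG_0(s^{\gamma/2-2})\le Cs^{\gamma/2}$.
\end{proof}

We fix such $\epsilon$, $r_0$ and $\delta$; a further smallness condition on $\epsilon$, depending only on $N$ and $(M,g)$, appears in Section~\ref{s6}. By Schauder estimates, $f\mapsto\p_\nu u_f|_\Sigma$ is a bounded holomorphic extension of $\Lambda_V(f)|_\Sigma$ to $X_++\B$, and we keep the same notation for it. By Cauchy's estimates it is uniformly Lipschitz on $X_+$. For $f\in X_+$, the identity in \eqref{data} extends by analyticity to all $t\ge0$.

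\section{Saturation}\label{s3}
We study the scalar function $F_V(f)=\p_su_f(x_0)$ and omit the subscript when possible.

\subsection{The first derivative}
For $f\in X_++\B$ let
$$q=\p_zV(x,u_f),\qquad w_f(x)=\p_sG_q(x_0,x),\qquad b_f=\p_sw_f|_\Gamma,$$
where $G_q$ is differentiated in its first variable. Then $(-\Delta+q)w_f=0$ and $|w_f|\le Cs|x-x_0|^{-n}$, so $|b_f|\le C$. If $d$ has bounded Laplacian and boundary values in $X$, Green's formula reads
\begin{equation}\label{rep}
\p_sd(x_0)=\int_Mw_f\,(-\Delta+q)d+\int_\Gamma b_f\,d.
\end{equation}
Consequently
\begin{equation}\label{DF}
DF(f)[\phi]=\int_\Gamma b_f\phi,\qquad D^2F(f)[\phi_1,\phi_2]=-\int_Mw_f\,\p_z^2V(x,u_f)\,v_{\phi_1}v_{\phi_2},
\end{equation}
where $v_\phi$ solves $(-\Delta+q)v=0$ with boundary values $\phi$.

\begin{lemma}\label{b}
Fix $y\in\Gamma$ and a small $\rho>0$, and let $\Omega=B(y,\rho/4)$. Uniformly in $\psi\in\B$ and in $h\in X_+$ vanishing on $B(y,\rho)$,
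$$\|u_{h+\psi}\|_{L^\infty(\Omega)}+\|w_{h+\psi}\|_{C^{1,\alpha}(\Omega)}\le C,\qquad\sup_{\Omega\cap\p M}|b_{h+\psi}|\ge c>0.$$
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma~\ref{model}(a) and local $W^{2,r}$ estimates. If the lower bound failed, a sequence of such $w$ would converge locally to a solution of a Schr\"odinger equation with locally bounded potential and zero Cauchy data on $\Omega\cap\p M$. By unique continuation and dominated convergence, $w\to0$ in $L^1(M)$. This contradicts \eqref{rep} for a fixed $d$ supported near $x_0$ with $d|_{\p M}=0$ and $\p_sd(x_0)=1$.
\end{proof}

\subsection{Saturated data}

\begin{lemma}\label{sat}
Let $h,\psi\in X_+$ and $\eta>0$. There is $T_0$, independent of $V$, such that $|F(h_1+\psi)-F(h_2+\psi)|\le\eta$ whenever $h_1,h_2\in X_+$ lie between $T_0h$ and some multiple of $h$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lin}(b) to $d=u_{h_1+\psi}-u_{h_2+\psi}$ with $K=\overline\Gamma$, noting that $|S|\le Cr$. By Proposition~\ref{direct}(a),
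$$|\p_sd(x_0)|\le Cr^{\gamma/2}+C\sup_S|\hat u_{h_1+\psi}-\hat u_{h_2+\psi}|.$$
Choose $r$ small, and then use monotonicity and Lemma~\ref{model}(b).
\end{proof}

Each $\psi\in X$ is a linear combination of four non-negative functions. By Lemma~\ref{sat} and Vitali's theorem, the limit
$$F^h(\psi)=\lim_{T\to\infty}F(Th+\psi),\qquad\psi\in\B,$$
therefore exists and is a uniformly bounded holomorphic function of $\psi$. By \eqref{DF},
$$DF^h(\psi)[\phi]=\int_\Gamma b^h(y;\psi)\phi(y)\,dy,$$
where $b^h(\cdot;\psi)$ is the weak-$*$ limit of $b_{Th+\psi}$. Lemma~\ref{sat} shows that $F^h$ is constant in directions supported in $\{h>0\}$, so $b^h=0$ almost everywhere on that set. Outside $\supp h$ the convergence is locally uniform by Lemma~\ref{b}. There $b^h$ is holomorphic in $\psi$, and it inherits from that lemma the equicontinuity in $y$ and the lower bound.

\subsection{Small saturated bumps}
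For $y\in\Gamma$ and small $r$, a \emph{bump} $\phi_{y,r}\in C_0^\infty(\Gamma)$ is a function with values in $[0,1]$ that is positive exactly on $B(y,r)\cap\p M$ and equals one on $B(y,r/2)\cap\p M$.

\begin{lemma}\label{bump}
Let $\phi=\phi_{y,r}$ and $\sigma=r^{n-1-\gamma}$.
\begin{itemize}
\item[(a)] $|F^{h+\phi}-F^h|\le C\sigma$ on $\B$ for all $h\in X_+$.
\item[(b)] Fix $y$ and $\rho$, and let $h\in X_+$ vanish on $B(y,\rho)$. For small $r$ there is a real number $\kappa\ge c\sigma$, independent of $\psi$, such that
$$F^{h+\phi}(\psi)-F^h(\psi)=\kappa\,\big(b^h(y;\psi)+o(1)\big)$$
as $r\to0$, uniformly in $V$, $h$ and $\psi\in\B$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the corresponding statements for finite $T\ge r^{-\gamma}$, uniformly in $T$. The lemma follows by letting $T\to\infty$ along a sequence on which $\kappa$ converges. Put
$$u=u_{Th+\psi},\qquad d=u_{Th+T\phi+\psi}-u,\qquad\hat d=\hat u_{Th+T\phi}-\hat u_{Th},$$
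and let $w$ and $b$ correspond to $u$. Then $|d-\hat d|\le2\epsilon$. Lemmas~\ref{model}(a) and \ref{lin}(b), with $K=\supp\phi$, give (a) and
$$|d|+\hat d\le Ce\ \text{ outside }B(y,2r),\qquad\text{where } e=\sigma|x-y|^{1-n}.$$

Let $\chi$ be a cutoff at scale $r$ that vanishes on $B(y,2r)$ and equals one outside $B(y,3r)$. Applying \eqref{rep} to $\chi d$ and integrating by parts, we get
\begin{equation}\label{two}
\p_sd(x_0)=\int d\,\big(w\Delta\chi+2\langle\nabla w,\nabla\chi\rangle\big)-\int w\chi R,
\end{equation}
where $R=V(x,u+d)-V(x,u)-\p_zV(x,u)d$. We may assume that $\rho$ is small. In $\Omega=B(y,\rho/4)$, Lemma~\ref{b} gives
$$w=b(y)s+O(|x-y|^{1+\alpha}),\qquad\nabla w=b(y)\nabla s+O(|x-y|^\alpha).$$
Since $u$ is bounded in $\Omega$, we have
$$R=\frac{V_m}{m!}\hat d^{\,m}+O(e^2+e^{m-1})\qquad\text{in }\Omega\setminus B(y,2r).$$
Integration in polar coordinates over the same set shows that
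\begin{equation}\label{ints}
\int|x-y|\,e^j=\begin{cases}o(\sigma),&2\le j<m,\\ O(\sigma),&j=m,\end{cases}\qquad\int|x-y|^{1+\alpha}e^m=O(\sigma r^\alpha).
\end{equation}
Indeed, the first integral is $O(\sigma r^{(m-j)\gamma})$, with an extra factor $|\log r|$ if $(n,j)=(3,2)$. By \eqref{Vzz}, the complement of $\Omega$ contributes $O(\sigma^2)$ to \eqref{two}. In the first term of \eqref{two}, replacing $w$ by $b(y)s$ costs $O(\sigma r^\alpha)$, and replacing $d$ by $\hat d$ costs $O(r^{n-1})=o(\sigma)$. Hence
\begin{equation}\label{kappa}
\begin{gathered}
\p_sd(x_0)=\kappa\,b(y)+o(\sigma),\\
\kappa=\int\hat d\,\big(s\Delta\chi+2\langle\nabla s,\nabla\chi\rangle\big)-\int_\Omega s\chi\frac{V_m}{m!}\hat d^{\,m}=O(\sigma).
\end{gathered}
\end{equation}
The number $\kappa$ is real and does not depend on $\psi$.

It remains to show that $\kappa\ge c\sigma$. The same computation for the model gives $\p_s\hat d(x_0)=\kappa\hat b(y)+o(\sigma)$, with the same $\kappa$. Take a fixed connected smooth subdomain of $M$ that contains neighborhoods of $y$ and $x_0$ and stays away from $\overline\Gamma\setminus B(y,\rho)$. The function $\hat w$ dominates the Poisson kernel of $-\Delta+C$ on this subdomain. By Hopf's lemma, $c\le\hat b\le C$ near $y$.

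So it suffices to prove that $\p_s\hat d(x_0)\ge c\sigma$. By monotonicity we may replace $T\phi$ by $\tau r^{-\gamma}\phi$ with $0<\tau<1$. The harmonic majorant then gives $\hat d\le C\tau\sigma(r+|x-y|)^{1-n}$ everywhere. Applying \eqref{rep} to $\hat d$ and estimating the remainder as in \eqref{ints}, we obtain
$$\p_s\hat d(x_0)\ge c\tau\sigma-C\tau^2\sigma.$$
A small fixed $\tau$ finishes the proof.
\end{proof}

\section{Multiple-fold linearization from one profile}\label{s4}
Let $\K$ be any set of pairs $(V,\tilde V)$ in $\mathcal V_N(p)$. The profiles that fail to separate $\K$ uniformly form the set
$$\mathcal Z(\K)=\Big\{f\in\mathcal F(\Gamma):\ \inf_{\K}\ \sup_{0\le t\le T}\|\Lambda_V(tf)-\Lambda_{\tilde V}(tf)\|_{L^\infty(\Sigma)}=0\ \text{ for all }T>0\Big\}.$$
It is closed, by the uniform Lipschitz bound. For open $\omega\subset\Gamma$, let $X_\omega$ consist of the elements of $X$ vanishing outside $\omega$.

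\begin{proposition}\label{encode}
Suppose that $\mathcal Z(\K)$ has an interior point. Then there are a non-zero $f_0\ge0$ in $C_0^\infty(\Gamma)$, a boundary ball $\omega\Subset\Gamma\setminus\supp f_0$ and pairs $(V^l,\tilde V^l)\in\K$ such that, as $l\to\infty$,
\begin{align}
\|\Lambda_{V^l}(lf_0)-\Lambda_{\tilde V^l}(lf_0)\|_{L^\infty(\Sigma)}&\to0,\label{c1}\\
F_{V^l}(lf_0+\psi)-F_{\tilde V^l}(lf_0+\psi)&\to0\qquad\text{for all }\psi\in\B\cap X_\omega.\label{c2}
\end{align}
\end{proposition}

Choose a non-zero interior point $f_0\in C_0^\infty(\Gamma)$ of $\mathcal Z(\K)$ and a small ball $\omega$ as in the statement. Let $\K_l\subset\K$ consist of the pairs for which the norm in \eqref{c1} is at most $1/l$. For a pair we write
$$E^h=F_V^h-F^h_{\tilde V},\qquad\beta^h=b^h-\tilde b^h.$$
In this section $D^k$ denotes the $k$-th derivative with respect to $\psi\in X_\omega$ at $\psi=0$. A \emph{chain} is a finite sequence
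$$h_j=f_0+\phi_1+\dots+\phi_j,\qquad0\le j\le J,$$
where the $\phi_j$ are bumps supported in $\omega$.

\begin{lemma}\label{read}
For every chain, every $l$ and every $\eta>0$, some pair in $\K_l$ satisfies
$$|E^{h_j}(0)|\le\eta\quad(0\le j\le J),\qquad|DE^{h_j}[\phi_{j+1}]|\le\eta\quad(0\le j<J).$$
\end{lemma}

\begin{proof}
Fix a small $\tau>0$. Take $T_0\ge l$ from Lemma~\ref{sat}, with tolerance $\tau^2$, for all $h=h_j$ and $\psi\in\{0,\tau\phi_{j+1}\}$. We define $f_{j+1}=f_j+\epsilon_{j+1}\phi_{j+1}$ recursively. Given $f_j$, pick $t_j\ge l$ with $t_jf_j\ge T_0h_j$. Then take $\epsilon_{j+1}>0$ so small that
$$t_j':=\tau/\epsilon_{j+1}\ge t_j,\qquad\epsilon_{j+1}\max(t_0,t_0',\dots,t_{j-1}',t_j)\le\tau^2/J.$$
We also take these numbers so small that $f=f_J$ belongs to $\mathcal Z(\K)$.

The functions $lf$, $t_jf$ and $t_j'f$ are within $\tau^2$ of $lf_0$, $t_jf_j$ and $t_j'f_j+\tau\phi_{j+1}$, respectively. Some pair in $\K$ has data that differ by at most $\tau^2$ at all these multiples of $f$. For small $\tau$ this pair lies in $\K_l$, and by Lemma~\ref{sat} both $E^{h_j}(0)$ and $E^{h_j}(\tau\phi_{j+1})$ are $O(\tau^2)$. Since the second derivatives are uniformly bounded, $DE^{h_j}[\phi_{j+1}]=O(\tau)$.
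\end{proof}

\begin{lemma}\label{all}
For every $k\ge0$, every chain, every $l$ and every $\eta>0$, some pair in $\K_l$ satisfies $\|D^iE^{h_j}\|\le\eta$ for all $i\le k$ and $j\le J$.
\end{lemma}

\begin{proof}
The case $k=0$ is contained in Lemma~\ref{read}. Assume the statement for $k$, and fix a chain, $l$ and $\eta$.

\emph{Reduction to finitely many points.} Let $\omega_j=\omega\setminus\supp h_j$. The boundaries of the bumps have measure zero, so
$$D^{k+1}E^{h_j}[\psi_1,\dots,\psi_k,\phi]=\int_{\omega_j}D^k\beta^{h_j}(y)[\psi_1,\dots,\psi_k]\,\phi(y)\,dy.$$
Uniformly over all pairs, $D^k\beta^{h_j}(y)$ is bounded, and it is equicontinuous on compact subsets of $\omega_j$. Hence there are $\eta_1>0$ and finitely many balls in $\omega_j$ with the following property: if each ball contains a point where $\|D^k\beta^{h_j}(y)\|\le\eta_1$, then $\|D^{k+1}E^{h_j}\|\le\eta$.

By the lower bound and the equicontinuity in Lemma~\ref{b}, there are $c_1>0$ and a finite set $Y_j\subset\omega_j$ such that, for every $V$, each of these balls contains a point $y\in Y_j$ with
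\begin{equation}\label{good}
|b^{h_j}(y;0)|\ge c_1.
\end{equation}
We can take the sets $Y_j$ pairwise disjoint.

\emph{Refinement of the chain.} Directly after the term $\phi_j$, or after $f_0$ if $j=0$, insert the bumps $\phi_{y,r}$, $y\in Y_j$, one at a time. For each small $r$ choose a pair in $\K_l$ by applying the induction hypothesis to the refined chain, with tolerance $r^n$. If $k=0$, use Lemma~\ref{read} instead. We show that this pair works for $k+1$ when $r$ is small. All limits below are as $r\to0$.

If $h$ is obtained from $h_j$ by adding some of the new bumps, then $F^h-F^{h_j}=o(1)$ uniformly on $\B$, by Lemma~\ref{bump}(a). This already gives $\|D^iE^{h_j}\|=o(1)$ for $i\le k$.

Now let $y\in Y_j$ satisfy \eqref{good}, and let $h$ be the element of the refined chain just before $\phi_{y,r}$ is added. It vanishes in a fixed neighborhood of $y$. The preceding estimate, Cauchy's estimates and equicontinuity give
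\begin{equation}\label{close}
b^h(y;\cdot)-b^{h_j}(y;\cdot)=o(1)\quad\text{uniformly on }\tfrac12\B,
\end{equation}
and the same for $\tilde b$.

By the choice of the pair, $|DE^h[\phi_{y,r}]|\le r^n$. As $\int\phi_{y,r}\ge cr^{n-1}$, it follows that $\beta^h(y;0)=o(1)$. Lemma~\ref{bump}(b), applied to $V$ and to $\tilde V$, gives
$$E^{h+\phi_{y,r}}(\psi)-E^h(\psi)=\kappa\big(b^h(y;\psi)+o(1)\big)-\tilde\kappa\big(\tilde b^h(y;\psi)+o(1)\big),$$
with $\kappa\ge cr^{n-1}$. The derivatives of the left side up to order $k$ at $\psi=0$ are $O(r^n)=o(\kappa)$. Setting $\psi=0$ and using \eqref{good} and \eqref{close}, we find that $\tilde\kappa/\kappa=1+o(1)$.

The error terms are holomorphic in $\psi$, so we may differentiate $k$ times and divide by $\kappa$. This gives $\|D^k\beta^h(y)\|=o(1)$. By \eqref{close}, also $\|D^k\beta^{h_j}(y)\|=o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{encode}]
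Apply Lemma~\ref{all} to the chain consisting of $f_0$ alone, with $k=l$ and $\eta=1/l$. The resulting pairs satisfy \eqref{c1}. Their functions $E^{f_0}$ are uniformly bounded and holomorphic, so they tend to zero on $\B\cap X_\omega$. Lemma~\ref{sat} gives \eqref{c2} for $\psi\ge0$, and Vitali's theorem gives it in general.
\end{proof}

\section{The inverse problem at a saturated solution}\label{s5}
\subsection{The linearized problem}
The limiting potentials blow up on $\supp f_0$, so the global results of \cite{CFKU} do not apply directly. We use their local theorem, in the case of zero magnetic potentials.

\begin{theoremA}[{\cite[Theorem 2.1(iii)]{CFKU}}]
Let $q_1,q_2$ be bounded complex potentials on a smooth compact Riemannian manifold with boundary, and let $G'$ be the kernel of the Dirichlet inverse of $-\Delta+q_1$, assumed to exist. Let $O$ be a coordinate neighborhood of an interior point $x_*$, let $W\subset O$ be one side of a smooth hypersurface through $x_*$, and let $\beta\in L^2(O)$ vanish on $W$. Suppose that, on $(W\times O)\cup(O\times W)$ minus the diagonal, a function $Z\in L^2_{\rm loc}$ vanishes for $y\in W$ and satisfies
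$$(-\Delta+q_1)_xZ=0,\qquad(-\Delta+q_2)_yZ=\beta(y)G'(x,y).$$
Then $\beta=0$ near $x_*$.
\end{theoremA}

\begin{lemma}\label{cald}
Let $A\subset\p M\setminus\overline\omega$ be compact. Let $q,\tilde q$ be continuous on $M\setminus A$, with real parts bounded below and $|q|+|\tilde q|\le C\dist(\cdot,A)^{-2}$. Suppose that $-\Delta+q$ and $-\Delta+\tilde q$ are invertible from $H_0^1$ to $H^{-1}$. If, for every Dirichlet datum in $C_0^\infty(\omega)$, the two solutions have the same Neumann data on $\omega$, then $q=\tilde q$.
\end{lemma}

\begin{proof}
Enlarge $M$ to a smooth manifold $M'$ by attaching a cap along a compact subset of $\omega$, and extend both potentials by a large constant $L$. By the inequalities of Hardy and G\aa rding, the extended operators are Fredholm of index zero. They are invertible for large $L$, since otherwise normalized null vectors would converge, along a sequence $L\to\infty$, to a null vector in $H_0^1(M)$. Call the inverses $G$ and $\tilde G$.

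If $\phi$ is supported in the cap, the hypothesis allows us to replace $G\phi$ inside $M$ by the $\tilde q$-solution with the same Cauchy data on $\omega$. Thus $G\phi=\tilde G\phi$ in the cap. Let $\mathcal W$ be the largest connected open subset of $(M')^{\rm int}$ that contains the open cap and on which $q=\tilde q$. Unique continuation and the symmetry of the kernels give $G=\tilde G$ on $\mathcal W\times\mathcal W$.

Suppose that $\mathcal W\ne(M')^{\rm int}$. Choose a ball $W=B_1\subset\mathcal W$ whose boundary contains a point $x_*\notin\mathcal W$, and let $B_a$ be the concentric ball with $a$ times its radius. We take $W$ so small that $B_5\Subset(M')^{\rm int}$, that $-\Delta+q$ has a Dirichlet inverse $G'$ on $B_5$, and that $\mathcal W\setminus B_5$ contains a ball $W_0$.

We claim that, for some $a\in(1,2)$, every $q$-solution $v\in L^2(B_4)$ agrees on $W$ with a $\tilde q$-solution $\mathcal Tv\in L^2(B_a)$, and that $\mathcal T$ is linear and bounded. The argument is a quantitative Runge approximation, as in \cite{RS}. For $\phi\in L^2(B_2)$, integration by parts and propagation of smallness \cite{ARRV} in the complement of $\overline{B_2}$ give
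$$\Big|\int v\phi\Big|\le C\|v\|\,\|G\phi\|_{L^2(B_4\setminus B_3)}\le C\|v\|\,\|G\phi\|_{L^2(W_0)}^\vartheta\|\phi\|^{1-\vartheta}$$
for some $\vartheta\in(0,1)$. By Young's inequality and the Hahn--Banach theorem, there are $\phi_j\in L^2(W_0)$ with
$$\|\phi_j\|\le Ce^{Cj}\|v\|,\qquad\|G\phi_j-v\|_{L^2(B_2)}\le e^{-j}\|v\|.$$
The $\tilde q$-solutions $\tilde G(\phi_{j+1}-\phi_j)$ have norm $O(e^{-j})\|v\|$ on $B_1$ and $O(e^{Cj})\|v\|$ on $B_2$. The exponent in the three-ball inequality for $B_1\subset B_a\subset B_2$ tends to one as $a\to1$. For $a$ near one their norm on $B_a$ is therefore $O(e^{-j/2})\|v\|$. So $\mathcal Tv=\lim\tilde G\phi_j$ exists, and it is linear in $v$ by unique continuation.

The kernel $\Theta=G'-G$ solves the homogeneous $q$-equation in each variable on $B_5\times B_5$. For $x\in W$ and $y\in O=B_a$ put
$$Z(x,y)=G'(x,y)-\tilde G(x,y)-\big(\mathcal T\Theta(x,\cdot)\big)(y).$$
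This vanishes for $y\in W$, and we extend it by zero to $O\times W$. It satisfies the equations of Theorem A on $\overline{B_5}$ with $q_1=q$, $q_2=\tilde q$ and $\beta=\tilde q-q$. Hence $q=\tilde q$ near $x_*$, which contradicts $x_*\notin\mathcal W$.
\end{proof}

\subsection{Recovery of the non-linearity}\label{s52}
Consider a sequence of pairs satisfying \eqref{c2}, and let $A=\supp f_0$. Pass to a subsequence along which the degrees are constant and $V^l\to V$ uniformly on $M\times\{|z|\le3\}$, with coefficients converging in $C^1(U)$.

The solutions with data $lf_0+\psi$ are locally bounded on $M\setminus A$ and uniformly Lipschitz in $\psi$. So we may also assume that, for every $\psi\in\B\cap X_\omega$, they converge locally uniformly on $M\setminus A$ to a solution $u^\psi$ for $V$, holomorphic in $\psi$. We do the same for $\tilde V$.

\begin{proposition}\label{gauge}
The function $\theta=u^0-\tilde u^0$ satisfies
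\begin{equation}\label{shift}
\tilde V(x,z)=V(x,z+\theta(x))-V(x,\theta(x)),\qquad\Delta\theta=V(x,\theta),
\end{equation}
for $x\in M^{\rm int}$ and $z$ near the segment from $0$ to $\tilde u^0(x)$.
\end{proposition}

\begin{proof}
\emph{Step 1: passage to the limit.} Fix $\psi\in\B\cap C_0^\infty(\omega)$ and let $q=\p_zV(x,u^\psi)$. Then $\Re q\ge-C$ and $|q|\le C\dist(\cdot,A)^{-2}$. Let $q^l$ be the potentials before the limit. For $\phi\in L^2$, the functions $G_{q^l}\phi$ are bounded in $H_0^1$, and their weak limits solve the limiting equation. So the operator $-\Delta+q:H_0^1\to H^{-1}$, which is Fredholm of index zero, is invertible, and $|G_q|\le CG_0$. It also follows that the linearized solutions converge, so that $v_\phi=\p_\tau u^{\psi+\tau\phi}|_{\tau=0}$ is the $H^1$ solution with Dirichlet datum $\phi\in C_0^\infty(\omega)$.

Along a further subsequence the functions $w$ and $\tilde w$ converge too. By \eqref{Vzz} we can use dominated convergence in \eqref{DF}. Then \eqref{c2} gives $b=\tilde b$ on $\omega$, and
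\begin{equation}\label{bil}
\int_M\varrho\,v_{\phi_1}v_{\phi_2}=\int_M\tilde\varrho\,\tilde v_{\phi_1}\tilde v_{\phi_2},\qquad\text{where }\varrho=w\,\p_z^2V(x,u^\psi)\in L^1(M).
\end{equation}
By Lemma~\ref{b}, $b\ne0$ on a dense subset of $\omega$.

\emph{Step 2: expansion at the boundary.} Use boundary normal coordinates $(x',s)$ near $\omega$. As in \cite{SU}, take oscillating data $\phi_1=\overline{\phi_2}=\chi e^{i\lambda\xi\cdot x'}$, with real $\chi\in C_0^\infty(\omega)$ and $\xi\ne0$. In a collar,
$$H\phi_1=\chi e^{i\lambda\xi\cdot x'-\lambda|\xi|_gs}+O\big(\lambda^{-1}(1+\lambda s)^{-4}\big),$$
and $H\phi_1$ is $O(\lambda^{-\infty})$, with its derivatives, away from $\supp\chi$. Cut it off near $\supp\chi$ and apply $G_q$ to the resulting error, which is at most $C(\lambda s)^{-7/4}$. By \eqref{green}, $v_{\phi_j}-H\phi_j=O(\lambda^{-7/4})$ uniformly on $M$, and likewise for $\tilde v_{\phi_j}$. As $\varrho$ and $\tilde\varrho$ are $O(s)$ near $\omega$, \eqref{bil} yields
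$$\int_M(\varrho-\tilde\varrho)\,|H\phi_1|^2=o(\lambda^{-3}).$$

Near $\omega$ the function $w$ is $C^{2,\alpha}$ and $\p_z^2V(x,u^\psi)$ is $C^1$. Thus
$$\varrho-\tilde\varrho=\varrho_1(x')s+\varrho_2(x')s^2+o(s^2).$$
The term of order $\lambda^{-2}$ shows that $\varrho_1=0$, and the term of order $\lambda^{-3}$ then shows that $\varrho_2=0$. Moreover $w-\tilde w=o(s^2)$, since its Cauchy data and its Laplacian vanish on $\omega$. We conclude that
$$\p_z^2V(x,u^\psi)-\p_z^2\tilde V(x,\tilde u^\psi)$$
has zero Cauchy data where $b\neq0$, and hence on all of $\omega$.

\emph{Step 3: the linearized Neumann data.} Varying $\psi$, we get $\p_z^2V=\p_z^2\tilde V$ on $\omega\times\C$. Fix $x\in\omega$ and put $\mathcal N(\psi)=\p_s(u^\psi-\tilde u^\psi)(x)$. The vanishing of the normal derivative in Step 2 reads
$$\p_s\p_z^2(V-\tilde V)(x,\psi(x))+\p_z^3V(x,\psi(x))\,\mathcal N(\psi)=0.$$
Since $m\ge3$, the polynomial $\p_z^3V(x,\cdot)$ is not zero. If $\psi(x)$ is not one of its roots, then $\mathcal N(\psi)=\mathcal N(\chi_j\psi)$ for any smooth $0\le\chi_j\le1$ with $\chi_j(x)=1$.

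Let the supports of $\chi_j$ shrink to $x$. Then $|u^{\chi_j\psi}-u^0|\le CH|\chi_j\psi|$ tends to zero boundedly, almost everywhere, and likewise for $\tilde u$. The functions $u^{\chi_j\psi}-\tilde u^{\chi_j\psi}$ vanish on $\omega$ and have bounded Laplacians near $x$, so they converge there in $C^1$. Hence $\mathcal N(\psi)=\mathcal N(0)$, and by continuity this holds for every $\psi$. Differentiating in $\psi$, we obtain $\p_sv_\phi=\p_s\tilde v_\phi$ on $\omega$.

\emph{Step 4: the interior.} Lemma~\ref{cald} now gives
$$\p_zV(x,u^\psi)=\p_z\tilde V(x,\tilde u^\psi)\qquad\text{for all }\psi\in\B\cap C_0^\infty(\omega).$$
Therefore $v_\phi=\tilde v_\phi$, and $u^\psi-\tilde u^\psi=\theta$ does not depend on $\psi$. Fix $\phi\ne0$. By unique continuation, the holomorphic function $\tau\mapsto u^{\tau\phi}(x)$ is non-constant for a dense set of $x$. It follows that $\p_z^kV(x,u^0)=\p_z^k\tilde V(x,\tilde u^0)$ for all $k\ge1$, first on this dense set and then everywhere.

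Analytic continuation and $\tilde V(x,0)=0$ give the first identity in \eqref{shift}. Outside $U$ all the arguments involved lie in the disc $|z|<3$, by Proposition~\ref{direct}(c). Finally,
\[\Delta\theta=V(x,u^0)-\tilde V(x,\tilde u^0)=V(x,\theta).\qedhere\]
\end{proof}

The relation \eqref{shift} is an instance of the gauge found by Sun \cite{Sun}. It appears here because saturation hides bounded changes of the Dirichlet data on $\{f_0>0\}$.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s6}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\K^{(k)}$ be the set of pairs in $\mathcal V_N(p)$ with
$$\sup_{M\times\{|z|\le1\}}|V-\tilde V|\ge1/k.$$
Suppose that $\mathcal Z(\K^{(k)})$ has an interior point. Propositions~\ref{encode} and \ref{gauge} give a limiting pair that satisfies both this inequality and \eqref{shift}. By \eqref{c1}, the function $\theta$ has zero Cauchy data on $\Sigma$. Since $|\Delta\theta|\le C|\theta|$ locally on $M\setminus A$, unique continuation gives $\theta=0$. The two limits then coincide, which is a contradiction.

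The closed sets $\mathcal Z(\K^{(k)})$ are thus nowhere dense, and the complement of their union is residual. Let $f$ lie in this complement, and let $V\ne\tilde V$ belong to $\mathcal V_N(p)$. By analyticity the pair belongs to some $\K^{(k)}$. If \eqref{data} held, it would hold for all $t\ge0$ by Proposition~\ref{direct}, and $f$ would lie in $\mathcal Z(\K^{(k)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $\Sigma=\{x_0\}$, and restrict $\K^{(k)}$ to pairs whose subleading coefficients agree on $\Gamma$. This condition passes to the limit, and only the proof that $\theta=0$ changes.

In $U$ both sides of the first identity in \eqref{shift} are polynomials. So the degrees agree, and
\begin{equation}\label{theta}
\theta=(\tilde V_{m-1}-V_{m-1})/V_m\quad\text{in }U.
\end{equation}
Thus $\theta$ is $C^1$ up to the boundary and vanishes on all of $\p M$. By \eqref{theta}, $|\theta|\le C\epsilon$ in $B(p,\epsilon)$, and by Proposition~\ref{direct}(c), $|\theta|\le4\epsilon$ elsewhere. The equation for $\theta$ then gives
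$$\|\theta\|_{L^2}\le N\|V(\cdot,\theta)-V_1\theta\|_{L^2}\le C\epsilon\|\theta\|_{L^2}.$$
The constant depends only on $N$ and $(M,g)$. Hence $\theta=0$, provided that $\epsilon$ was chosen small enough in Proposition~\ref{direct}.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s7}
Here we take $\hat V=V$. Fix $N$ and consider those $V$ in the theorem that obey the bounds of Definition~\ref{def}(b) on $U=\{\dist(\cdot,\Gamma)<1/N\}$. The proof of Lemma~\ref{model}(a) uses only these bounds and monotonicity. It gives $\hat u_h\le R$ outside $U$, with $R=R(N)$.

Next fix $N'$ and require that $\|V(\cdot,z)\|_{C^\alpha(M)}\le N'$ for $|z|\le4(R+1)$. Any two non-linearities in the theorem lie in a common class of this kind, and there are countably many such classes. So it suffices to find a residual set of profiles for each class.

Lemma~\ref{model}(b) holds with the same proof, once the radii of all discs in the $z$-plane are multiplied by $R+1$. For $z$ between two values $\hat u_h(x)$ and $\hat u_{h'}(x)$, and for $|\zeta|\le1$, we have
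$$|\p_z^2V(x,z+\zeta)|\le C\big(1+\p_zV(x,z)\big).$$
Hence $\Re\,\p_zV(x,z+\zeta)\ge-C\epsilon$ when $|\zeta|\le\epsilon$ and $\epsilon$ is small. If $C\epsilon$ is less than the first Dirichlet eigenvalue of $-\Delta$, the potentials $\p_zV(x,u)$, $u\in\mathcal C$, and their averages form a regular family. This replaces \eqref{Q} in the proof of Proposition~\ref{direct}. The term $V-\hat V$ is now absent, so parts (a) and (b) of that proposition hold with no smallness of $\Gamma$.

As $\Gamma$ is not closed, each $f_0\in C_0^\infty(\Gamma)$ vanishes on an open subset of $\Gamma$. Sections~\ref{s3}--\ref{s5} and the proof of Theorem~\ref{t1} now apply, with the bound $|u|\le R+1$ outside $U$ in place of Proposition~\ref{direct}(c). This settles the case of an open set $\Sigma$.

If $\Sigma$ is a point, \eqref{theta} again shows that $\theta$ vanishes on $\p M$. Now $\theta$ is real, and $V(x,\theta)\ge0$ where $\theta\ge0$. Where $\theta<0$ we have $0<-\theta\le\tilde u^0$, and \eqref{shift} gives $V(x,\theta)=-\tilde V(x,-\theta)\le0$. Thus $\theta\Delta\theta\ge0$, and $\theta=0$ by the maximum principle. The proof is completed as in Section~\ref{s6}. \qed

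\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.
\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calder\'on problem and its linearizations from local boundary measurements, arXiv:2612.32591.
\bibitem{CZ} K. L. Chung and Z. Zhao, From Brownian Motion to Schr\"odinger's Equation, Springer, 1995.
\bibitem{FLL} A. Feizmohammadi, T. Liimatainen and Y.-H. Lin, An inverse problem for a semilinear elliptic equation on conformally transversally anisotropic manifolds, Ann. PDE 9 (2023); arXiv:2112.08305.
\bibitem{FO} A. Feizmohammadi and L. Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, J. Differential Equations 269 (2020), 4683--4719.
\bibitem{FLLZ} S.-R. Fu, L. Li, H. Liu and Z. Zhang, Single-point determination of a potential and a nonlinearity in a semilinear biharmonic equation, arXiv:2611.12551.
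\bibitem{GV} A. Gmira and L. V\'eron, Boundary singularities of solutions of some nonlinear elliptic equations, Duke Math. J. 64 (1991), 271--324.
\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, Anal. PDE 5 (2012), 887--912.
\bibitem{HS} H. Hueber and M. Sieveking, Uniform bounds for quotients of Green functions on $C^{1,1}$-domains, Ann. Inst. Fourier 32 (1982), 105--117.
\bibitem{Ran} Inverse problems with a single random measurement, preprint, arXiv:2612.13517.
\bibitem{IS} V. Isakov and J. Sylvester, Global uniqueness for a semilinear elliptic inverse problem, Comm. Pure Appl. Math. 47 (1994), 1403--1410.
\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, Comm. Pure Appl. Math. 10 (1957), 503--510.
\bibitem{KLWZ} Y. Kian, H. Liu, L.-L. Wang and G.-H. Zheng, Determination and reconstruction of a semilinear term from point measurements, arXiv:2411.09922.
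\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018), 781--857.
\bibitem{LLLS} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, Inverse problems for elliptic equations with power type nonlinearities, J. Math. Pures Appl. 145 (2021), 44--82.
\bibitem{OAI} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, September 2026, github.com/openai/math.
\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, Pacific J. Math. 7 (1957), 1641--1647.
\bibitem{RS} A. R\"uland and M. Salo, Quantitative Runge approximation and inverse problems, Int. Math. Res. Not. (2019), 6216--6234.
\bibitem{ST} M. Salo and L. Tzou, Inverse problems for semilinear elliptic PDE with measurements at a single point, Proc. Amer. Math. Soc. 151 (2023); arXiv:2202.05290.
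\bibitem{Sun} Z. Sun, An inverse boundary-value problem for semilinear elliptic equations, Electron. J. Differential Equations (2010), No. 37.
\bibitem{SU} J. Sylvester and G. Uhlmann, Inverse boundary value problems at the boundary---continuous dependence, Comm. Pure Appl. Math. 41 (1988), 197--219.
\end{thebibliography}

\end{document}
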